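\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Optimal constants in the combination theorem]{Optimal constants in the combination theorem for trees of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Preface}

This paper determines how much flaring a tree of hyperbolic spaces needs in order to be hyperbolic, and how large its hyperbolicity constant can then be. We start from the combination theorem of Bestvina and Feighn \cite{BF,BF-err}, in the stronger form proved by Kapovich and Sardar \cite[\S2.6.1]{KS}:

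\begin{theorem*}
For all $\delta_0,L_0$ there is $K$ with the following property. If $\pi:X\to T$ is a tree of $\delta_0$-hyperbolic spaces whose incidence maps are $L_0$-quasiisometric embeddings, and $X$ satisfies the uniform $K$-flaring condition, then $X$ is hyperbolic.
\end{theorem*}

Flaring is a condition on {\em hallways}, that is, on pairs of quasiisometric sections over a segment of $T$. The {\em width} of a hallway at a vertex is the distance between the two sections in the vertex-space. Bestvina and Feighn require wide hallways to widen exponentially. Kapovich and Sardar allow an arbitrary rate, but their condition still involves all widths and all lengths. They observe that their constants are computable and give no formula for the hyperbolicity constant.\footnote{In the arXiv version of \cite{KS} this constant is recorded as a function of $\delta_0$ and $L_0$. It has to depend on the flaring data as well, as flat strips show.}

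We test a single width and a single length. Say that $X$ is {\em $(M,\la,\tau)$-flaring} if every hallway of length $2\tau$ that is wider than $M$ in the middle is wider than $\la M$ at one of its ends. Uniform flaring implies this for $\la=3$ and suitable $M,\tau$. Our results, stated precisely in Section \ref{sec:statements}, are the following.

\begin{enumerate}
\item {\em Doubling is the exact threshold.} Flaring with $\la=2$ implies hyperbolicity. For every $\la<2$ this fails, even for a tree of lines over a line.
\item {\em The optimal hyperbolicity constant.} For $\la\ge3$,
$$\delta(X)\le C\Big(M+\tau+\frac{\tau\log M}{\log\la}\Big),$$
where $C$ does not depend on $M,\la,\tau$. The bound is attained, up to a constant factor, for all large $M$ and all $\la$ and $\tau$.
\item {\em A formula for each individual space.} After a normalization, $\delta(X)$ is comparable, with absolute constants, to the least distance beyond which sections diverge at unit speed in the metric of $X$.
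\end{enumerate}
The incidence maps need not be quasiisometric embeddings. We only ask that they match geodesics with geodesics. We do not determine the best dependence of $C$ on $\la$ as $\la$ decreases to $2$, nor its best dependence on $\delta_0$ and $L_0$.

The proof uses neither an isoperimetric inequality nor a combing, and it does not rely on an earlier combination theorem. We show that every long loop in $X$ has a shortcut. If a loop has none, a parity argument in a single vertex-space produces a long path through whose points pass long sections with both ends near the loop. Two of these sections then violate flaring.

Gautero \cite{Ga} gave another proof of the combination theorem. Mj and Sardar \cite{MS} and Halder \cite{Ha} extended it to metric bundles and to trees of metric bundles. Mj \cite[\S4]{Mj} records that the hyperbolicity constant depends only on the parameters; we know of no earlier explicit bound under a flaring hypothesis. The idea of measuring flaring in the total space appears in the qualitative combination theorem for graph bundles of Dowdall, Durham, Leininger, Russell and Sisto \cite{DDLRS}. Flowing vertical geodesics goes back to Mitra's ladders \cite{Mi}. Cutting a hallway into narrow ones and counting those that flare in each direction is a device of \cite[Proposition 5.8]{MS}. Hyperbolicity criteria in terms of undistorted loops appear in \cite{VS,HM}, and maps that match geodesics with geodesics in \cite{KR,DT}.

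\step{Organization of the paper.} Section \ref{sec:prelim} collects facts about hyperbolic spaces. Section \ref{sec:trees} contains the definitions and the three theorems. In Section \ref{sec:flows} we construct sections through the points of vertical geodesics. Result (3) is proven in Section \ref{sec:ambient}. Section \ref{sec:widths} estimates widths of hallways, and Section \ref{sec:conclusion} deduces the combination theorem. The examples showing optimality are in Section \ref{sec:examples}.

A constant whose subscript is the number of a statement is introduced in that statement. The letter $C$ denotes a constant that may change from line to line. It is absolute unless a dependence is indicated.

\section{Preliminaries on metric geometry}\label{sec:prelim}

A geodesic space $Y$ is $\delta$-hyperbolic if its geodesic triangles are $\delta$-slim. Its geodesic quadrilaterals are then $2\delta$-slim. We write $\delta(Y)\in[0,\infty]$ for the least such $\delta$, $|\al|$ for the length of a path $\al$, and $N_r$ for closed $r$-neighborhoods.

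\begin{lemma}[Morse Lemma; see \cite{GS}]\label{lem:morse}
In a $\delta$-hyperbolic geodesic space, an $(L,A)$-quasigeodesic lies within Hausdorff distance $CL^2(A+\delta)$ of any geodesic with the same end-points.
\end{lemma}

Consequently, an $L$-bilipschitz homeomorphism multiplies $\delta(Y)$ by at most $C(L)$.

\begin{lemma}[Tree approximation; see {\cite[Proposition 6.7]{Bo}}]\label{lem:tree}
For every $k$ there is $c_{\ref{lem:tree}}(k)$ such that any set of at most $k$ points of a $1$-hyperbolic geodesic space lies in an embedded finite tree with the following property. The arc of the tree between any two of the points lies in the $c_{\ref{lem:tree}}(k)$-neighborhood of every geodesic joining them.
\end{lemma}

Let $\om:\R/p\Z\to Y$ be a loop parameterized by arc-length, and let $|s-t|$ denote the distance in $\R/p\Z$. A {\em shortcut} for $\om$ is a pair $s,t$ with
$$50\,d(\om(s),\om(t))+1\le |s-t|.$$
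The next lemma is a variant of the criteria in \cite{VS,HM}. We include a proof, modelled on \cite[III.H.1.7]{BH}, because we need the linear bound.

\begin{lemma}\label{lem:shortcut}
If every loop of length at least $p_0>0$ in a geodesic space $Y$ has a shortcut, then $\delta(Y)\le 8p_0$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Let a geodesic $g$ and a path $\al$ have the same end-points and total length $p$. We claim that $d(m,\al)\le p/49+p_0$ for all $m\in g$. This is clear if $p<p_0$, and we induct on $\lfloor p\rfloor$. Take a shortcut of the loop $g\cup\al$, and let $a$ be the distance between its two points. They cannot both lie on $g$. Of the two arcs of the loop between them, replace one that does not have $m$ in its interior by a geodesic. The new loop has length at most $p-49a-1$. It consists of a subsegment of $g$ containing $m$ and a path contained in $N_a(\al)$. The claim follows from the induction hypothesis.

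{\bf Step 2.} Suppose, in addition, that each subpath of $\al$ is at most three times as long as the distance between its ends. Let $m\in g$ maximize $E=d(m,\al)$. Take $x,y\in g$ on the two sides of $m$ at distance $2E$ from it, using an end-point of $g$ if it is nearer. Let $x',y'\in\al$ be points nearest to $x,y$. The path that goes from $x$ to $x'$, along $\al$ to $y'$, and then to $y$ has length at most $20E$ and stays at distance at least $E$ from $m$. By Step 1, $E\le 24E/49+p_0$, so $E\le2p_0$.

Now let $z\in\al$. Since $g$ is connected, some point of $g$ is within $E$ of both parts into which $z$ divides $\al$. Thus $z$ lies on a subpath of length at most $6E$ with both ends in $N_E(g)$. Hence $\al\subset N_{4E}(g)\subset N_{8p_0}(g)$.

{\bf Step 3.} In a triangle $xyz$, let $w\in[x,y]$ be a point nearest to $z$. Both $[x,w]\cup[w,z]$ and $[y,w]\cup[w,z]$ satisfy the assumption of Step 2. Therefore $[x,y]\subset N_{8p_0}([x,z]\cup[y,z])$.
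\end{proof}

\section{Trees of hyperbolic spaces}\label{sec:trees}

\subsection{Trees of spaces}

Let $T$ be a simplicial tree. A {\em tree of spaces} over $T$ consists of a geodesic space $(X_v,d_v)$ for each vertex $v$ and, for each edge $vw$, a nonempty set of pairs $(z,z')\in X_v\times X_w$ called {\em rungs}. The total space $(X,d)$ is obtained by joining the two points of each rung by a unit segment and taking the path-metric. The projection $\pi:X\to T$ is $1$-Lipschitz. We assume that the total spaces that occur are geodesic. This is automatic when the vertex-spaces are metric graphs with a common edge length and the rungs end at vertices; see \cite[\S2.2]{KS} for the reduction to graphs.

Paths in vertex-spaces are called {\em vertical}, and $[x,y]_v$ denotes a geodesic of $X_v$. Paths in $X$ are understood to be concatenations of vertical paths and whole rungs. An {\em excursion} from $X_v$ is a path that leaves $X_v$ along a rung and meets $X_v$ again only at its end. Its first and last rungs lie over the same edge, and the path between them does not cross that edge.

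\begin{defn}
Let $\kappa\ge1$. A tree of spaces satisfies Axiom ${\bf A}(\kappa)$ if:
\begin{enumerate}
\item Each $X_v$ is $\kappa$-hyperbolic.
\item If $(x,x')$ and $(y,y')$ are rungs from $X_v$ to $X_w$, then for any geodesics $[x,y]_v$, $[x',y']_w$ and any $q\in[x,y]_v$ there is a rung $(z,z')$ from $X_v$ to $X_w$ with $d_v(q,z)\le\kappa$ and $d_w(z',[x',y']_w)\le\kappa$.
\end{enumerate}
It is {\em normalized} if it satisfies ${\bf A}(1)$.
\end{defn}

In \cite{KS} the rungs over an edge $e=vw$ are the pairs $(f_{ev}(z),f_{ew}(z))$, where $z$ runs over a geodesic edge-space $X_e$ and $f_{ev},f_{ew}$ are $L_0$-quasiisometric embeddings. Applying Lemma \ref{lem:morse} to the two images of a geodesic of $X_e$, we see that ${\bf A}(\kappa)$ holds with $\kappa=\kappa(\delta_0,L_0)$. Dividing all the metrics $d_v$ by $\kappa$ makes the tree normalized, and changes $d$ by a $\kappa$-bilipschitz homeomorphism.

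\subsection{Flaring}

Points $x\in X_v$ and $x'\in X_w$ form a {\em $K$-step} if there is a rung $(z,z')$ with $d_v(x,z)+d_w(z',x')\le K$. We identify segments of $T$ with intervals in $\Z$. A {\em $K$-section} over a segment is a sequence $\ga(t)\in X_t$ whose consecutive points form $K$-steps. Thus
$$|s-t|\le d(\ga(s),\ga(t))\le(K+1)|s-t|,$$
and a $K$-section is a $(K+1)$-qi section in the terminology of \cite{KS}. A {\em $K$-hallway} is a pair $(\ga,\ga')$ of $K$-sections over the same segment. Its {\em widths} are the numbers $w_t=d_t(\ga(t),\ga'(t))$.

\begin{defn}
Let $\tau\ge1$ be an integer. We say that $X$ is {\em $(M,\la,\tau)$-flaring for $K$-sections} if every $K$-hallway over $[-\tau,\tau]$ satisfies
$$w_0>M\quad\Longrightarrow\quad\max(w_{-\tau},w_\tau)>\la M.$$
\end{defn}

The {\em uniform flaring} condition of \cite[\S2.5.1]{KS} asks for a number $M'$ and a function $n(D)$ such that every hallway with all interior widths greater than $M'$ and both end widths at most $D$ has length at most $n(D)$.

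\begin{lemma}\label{lem:uniform}
In the setting of \cite{KS}, uniform flaring implies that for every sufficiently large $M$ there is $\tau$ such that $X$ is $(M,3,\tau)$-flaring.
\end{lemma}
\begin{proof}
In that setting each width of a hallway is bounded by an affine function of the adjacent width \cite[\S2.4]{KS}. Let $M\ge M'$ bound all widths that occur within $n(M')$ steps of a width at most $M'$, and take $\tau>n(3M)$. Suppose that $w_0>M$ and $w_{\pm\tau}\le3M$. Let $a<0<b$ be the times nearest to $0$ at which the width is at most $M'$, or $-\tau$, respectively $\tau$, if there is no such time. Then $b-a\le n(3M)<\tau$. Hence $w_a,w_b\le M'$, so $b-a\le n(M')$ and $w_0\le M$, a contradiction.
\end{proof}

We also need a measure of flaring in the metric of $X$.

\begin{defn}
The {\em ambient flaring threshold} $\beta_K(X)\in[0,\infty]$ is the supremum of $d(\ga(0),\ga'(0))$ over all $m,n\ge0$ and all $K$-hallways over $[-m,n]$ with
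\begin{equation}\label{eq:beta}
d(\ga(-m),\ga'(-m))\le m,\qquad d(\ga(n),\ga'(n))\le n.
\end{equation}
\end{defn}

So two sections that are more than $\beta_K$ apart at time $0$ satisfy $d(\ga(t),\ga'(t))>|t|$ either for all positive $t$ or for all negative $t$ in their common domain.

\subsection{The combination theorem}\label{sec:statements}

\begin{theorem}\label{thm:main}
There is an absolute constant $K_*$ such that the following holds. Suppose that $X$ satisfies ${\bf A}(\kappa)$ and is $(M,\la,\tau)$-flaring for $K_*\kappa$-sections, where $M\ge2\kappa$ and $\la\ge2$. Then $X$ is hyperbolic. If $\la>2$, then
\begin{equation}\label{eq:main}
\delta(X)\le C\Big(M+\tau+\frac{\tau\log M}{\log\la}\Big),
\end{equation}
where $C=C(\kappa)$ for $\la\ge3$ and $C=C(\kappa,\la)$ for $2<\la<3$. If $\la=2$, then $\delta(X)\le C(\kappa)(M^2+M\tau\log M)$.
\end{theorem}

By Lemma \ref{lem:uniform}, this contains the theorem quoted in the Preface. The next theorem shows that the number $2$, the bound \eqref{eq:main} and the linear growth of $K_*\kappa$ in $\kappa$ cannot be improved.

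\begin{theorem}\label{thm:sharp}
Fix $K\ge1$. Flaring below refers to $K$-sections.
\begin{enumerate}
\item For every $\la<2$ there is a normalized tree of lines, with $2$-bilipschitz gluing maps, which is not hyperbolic and is $(M,\la,\tau)$-flaring for some $M\ge2$ and $\tau$.
\item There are $c,M_0>0$, depending only on $K$, such that for all $M\ge M_0$, $\la\ge2$ and $\tau\ge1$, some normalized $(M,\la,\tau)$-flaring tree of spaces has $\delta(X)\ge c\,(M+\tau+\tau\log M/\log\la)$.
\item For every $\kappa>2K$ there is a nonhyperbolic tree of lines that satisfies ${\bf A}(\kappa)$ and is $(M,\la,\tau)$-flaring for all $M,\la,\tau$.
\end{enumerate}
\end{theorem}

We will deduce Theorem \ref{thm:main} from the following estimate, which has no flaring hypothesis. Both of its sides may be infinite.

\begin{theorem}\label{thm:ambient}
There is an absolute constant $K_0$ such that every normalized tree of spaces satisfies, for all $K\ge K_0$,
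$$\frac{\beta_K(X)+1}{C(K)}\le\delta(X)+1\le C\,(\beta_K(X)+1).$$
\end{theorem}

\begin{rem}
The exponential flaring condition says that $\max(w_{-n},w_n)\ge\la_0w_0$ whenever $w_0>M$, for some fixed $\la_0>1$ and $n$. Iterating it gives $(M,\la_0^k,kn)$-flaring for all $k$. Taking the least $k$ with $\la_0^k\ge3$, we get $\delta(X)\le C(\kappa)(M+n+n\log M/\log\la_0)$ for $M\ge2\kappa$. The examples in Theorem \ref{thm:sharp}(2) flare exponentially, so this bound is also optimal when $\la_0\ge2$.
\end{rem}

\section{Flows of vertical geodesics}\label{sec:flows}

In Sections \ref{sec:flows}--\ref{sec:widths} the tree of spaces is normalized. No flaring is assumed in this section.

\begin{lemma}\label{lem:transport}
If $(a,a')$ and $(b,b')$ are $K$-steps from $X_v$ to $X_w$, then each $q\in[a,b]_v$ forms a $(K+6)$-step with a point of $[a',b']_w$.
\end{lemma}
\begin{proof}
Let $(x,x')$ and $(y,y')$ be the rungs of the two steps. If $q$ is within $2$ of $[a,x]_v$ or $[b,y]_v$, it forms a $(K+2)$-step with $a'$ or $b'$. Otherwise $q$ is within $2$ of $[x,y]_v$. Then there is a rung $(z,z')$ with $d_v(q,z)\le3$ and $z'$ within $1$ of $[x',y']_w$. The latter geodesic lies within $K+2$ of $[a',b']_w$.
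\end{proof}

For a hallway $(\ga,\ga')$ we fix geodesics $I_t=[\ga(t),\ga'(t)]_t$ and order each of them from $\ga(t)$ to $\ga'(t)$.

\begin{lemma}[Ordered leaves]\label{lem:leaves}
Let $(\ga,\ga')$ be a $K$-hallway and $q_0\le\dots\le q_N$ points of $I_{t_0}$. There are $(K+18)$-sections $\ga_0,\dots,\ga_N$ over the whole segment such that $\ga_i(t_0)=q_i$ and $\ga_0(t)\le\dots\le\ga_N(t)$ in $I_t$ for all $t$.
\end{lemma}
\begin{proof}
It suffices to pass from $t=t_0$ to $t+1$, since this can be repeated in both directions. By Lemma \ref{lem:transport} there are $(K+6)$-steps $(q_i,s_i)$ with $s_i\in I_{t+1}$. Put $r_i=\max_{k\le i}s_k$. Fix $i$ and let $r_i=s_k$ with $k\le i$. Applying Lemma \ref{lem:transport} to the steps $(q_k,r_i)$ and $(\ga'(t),\ga'(t+1))$, we get a $(K+12)$-step $(q_i,s_i')$ with $s_i'\ge r_i$. Now $s_i\le r_i\le s_i'$. Applying the lemma to the steps $(s_i,q_i)$ and $(s_i',q_i)$ shows that $(q_i,r_i)$ is a $(K+18)$-step.
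\end{proof}

The next two lemmata concern a path $\al$ in $X$ joining points $x,y\in X_v$. The first refines the usual logarithmic estimate \cite[III.H.1.6]{BH}.

\begin{lemma}[Flowing towards a path]\label{lem:flow}
Suppose that $\ell\ge\max(1,|\al|)$ and that $\pi(\al)$ lies within $h$ of $v$. Let $q\in[x,y]_v$.
\begin{enumerate}
\item $d(q,\al)\le5h+2\log_2\ell+3$.
\item For each integer $j\ge1$ there is a $(2j+4)$-section over a segment $[v,u]\subset\pi(\al)$ that starts at $q$ and ends within distance $5\cdot2^{-j}\ell+2j+8$ of $\al$.
\end{enumerate}
\end{lemma}
\begin{proof}
We modify the pair $(\al,q)$ repeatedly, stopping when $|\al|\le1$. At that moment $\al$ is vertical and $q$ is within $1$ of it. Suppose that $|\al|>1$. If the midpoint of $\al$ lies in $X_v$, call it $x_1=y_1$. Otherwise, let $x_1,y_1$ be the ends of the excursion containing it. The point $q$ is within $2$ in $X_v$ of one of $[x,x_1]_v$, $[y_1,y]_v$, or, when there is an excursion, $[x_1,y_1]_v$.

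In the first two cases we move $q$ to that geodesic and replace $\al$ by the corresponding subpath, which is at most half as long. Call this a {\em halving}. In the third case, let $(x_1,x_1')$ and $(y_1,y_1')$ be the first and last rungs of the excursion, going to $X_w$. By Axiom ${\bf A}(1)$, the point $q$ forms a $4$-step with a point of $[x_1',y_1']_w$. We move $q$ there and replace $\al$ by its subpath from $x_1'$ to $y_1'$. Call this a {\em crossing}. The new path does not cross the edge $vw$, so the successive crossings follow a segment of $\pi(\al)$ issuing from $v$.

There are at most $h$ crossings, each moving $q$ by at most $5$, and at most $\log_2\ell+1$ halvings, each moving $q$ by at most $2$. This proves (1). Since one can take $h=\ell/2$, we also have $d(q,\al)\le5\ell+3$.

For (2), stop the process at the $j$-th halving, if it has not stopped earlier. The initial point and the points reached by the crossings form a $(2j+4)$-section. Its last point is within $2j$ of the current point $q$, and the current path has length at most $2^{-j}\ell+1$. Apply the last inequality to the current pair.
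\end{proof}

\begin{lemma}[Sinks]\label{lem:sinks}
There is a set $S$ of at most $2|\al|+2$ points of the vertex-spaces with the following property. Each $q\in[x,y]_v$ is the start of a $4$-section over a segment $[v,u]\subset\pi(\al)$ that ends within $d_u$-distance $6$ of a point of $S\cap X_u$.
\end{lemma}
\begin{proof}
Divide $\al$ into rungs and vertical paths of length at most $1$, using at most $2|\al|+2$ division points. Let $x=z_0,\dots,z_k=y$ be the division points in $X_v$. Consecutive ones are joined by a short vertical path or by an excursion. Put into $S$ nearest-point projections $\bar z_i$ of the points $z_i$ to $[x,y]_v$.

Assume that $x\ne y$, the other case being trivial. The point $q$ lies between $\bar z_i$ and $\bar z_{i+1}$ for some $i$. If it is within $2$ of a point $r\in[z_i,\bar z_i]_v$, then $d_v(r,\bar z_i)\le d_v(r,q)\le2$, so $d_v(q,\bar z_i)\le4$. The same holds for $i+1$. In the remaining case $q$ is within $2$ of $[z_i,z_{i+1}]_v$. If the path from $z_i$ to $z_{i+1}$ is vertical, then $d_v(q,z_i)\le3$ and so $d_v(q,\bar z_i)\le6$. If it is an excursion, then $q$ forms a $4$-step with a point of a fixed vertical geodesic joining the inner ends of its first and last rungs.

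Repeat the construction for each excursion, with these two rungs removed. The process ends, and each division point contributes one point to $S$.
\end{proof}

\section{Hyperbolicity and ambient flaring}\label{sec:ambient}

We begin with the easy half of Theorem \ref{thm:ambient}.

\begin{prop}\label{prop:easy}
For every $K\ge0$ we have $\beta_K(X)\le C(K)(\delta(X)+1)$.
\end{prop}
\begin{proof}
Let $\delta=\delta(X)<\infty$ and let $(\ga,\ga')$ satisfy \eqref{eq:beta}. By Lemma \ref{lem:morse}, each of the two sections is within Hausdorff distance $D\le C(K)(\delta+1)$ of a geodesic with the same ends. By slimness of quadrilaterals there are two possibilities.

The first is that $\ga(0)$ is within $2D+2\delta$ of some $\ga'(t)$. Then $|t|\le2D+2\delta$, and $d(\ga(0),\ga'(0))\le(K+2)(2D+2\delta)$. The second is that $\ga(0)$ is within $D+2\delta$ of a geodesic joining two corresponding ends, say $\ga(n)$ and $\ga'(n)$. This geodesic projects within $n/2$ of the vertex $n$, so $n\le2D+4\delta$. Finally, $d(\ga(0),\ga'(0))\le(2K+3)n$.
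\end{proof}

\begin{prop}\label{prop:loops}
There are absolute constants $K_0$ and $C_{\ref{prop:loops}}$ such that every loop in $X$ of length at least $C_{\ref{prop:loops}}(\beta_{K_0}(X)+1)$ has a shortcut.
\end{prop}
\begin{proof}
Put $\eta=10^{-6}$ and $c=c_{\ref{lem:tree}}(4/\eta)$. Fix an integer $j$ so large that the numbers
$$K_0=2j+4+c,\qquad\eps=6\cdot2^{-j}$$
satisfy $\eps\le10^{-4}\eta(K_0+3)^{-2}$. Write $\beta=\beta_{K_0}(X)$.

Let $\om$ be a loop of length $p$ without shortcuts. We have to show that $p\le C(\beta+1)$, so we may assume that $p$ exceeds any given absolute constant. On each maximal time interval that $\om$ spends inside a rung, replace it by the path of constant speed along the rung with the same ends. The resulting map is $1$-Lipschitz, is made of vertical paths and whole rungs, and satisfies
\begin{equation}\label{eq:bilip}
d(\om(s),\om(t))\ge|s-t|/50-3.
\end{equation}
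In particular, it spends a bounded time in each crossing of a rung. Let $h$ be the diameter of $\pi(\om)$.

\step{Step 1: The projection is large, $h\ge\eta p$.}
Cut $\om$, at points of vertex-spaces, into three arcs of parameter length at least $p/4$. Their projections are pairwise intersecting subtrees, so they share a vertex $v$. Choose a point of $X_v$ on each arc. No arc of parameter length less than $p/4$ contains all three points. Hence two of them, $x$ and $y$, are at parameter distance at least $p/4$, and $r=d(x,y)\ge p/200-3$.

Take $q\in[x,y]_v$ with $d(q,x)=d(q,y)\ge r/2$. By Lemma \ref{lem:flow}(1), both arcs of $\om$ from $x$ to $y$ contain points within $R=5h+2\log_2p+3$ of $q$. These two points are at distance at least $r/2-R$ from $x$ and from $y$, so their parameter distance is at least $r-2R$. By \eqref{eq:bilip}, $2R\ge(r-2R)/50-3$. Therefore $510h\ge p/200-C\log p$, and $h\ge\eta p$ for large $p$.

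\step{Step 2: Choice of an edge.}
Take points $a,b$ of $\om$ that project to vertices at distance $h$. They divide $\om$ into arcs $\al$ and $\al'$. At least $h/4$ edges of $[\pi(a),\pi(b)]$ are at distance at least $h/3$ from both of its ends. Among them is an edge $e=vw$ that $\om$ crosses $k\le4p/h\le4/\eta$ times.

Let $A\subset\al$ and $A'\subset\al'$ consist of the points that project within $h/6$ of $v$. They are at distance at least $h/6$ from $a$ and $b$, so the parameter distance between $A$ and $A'$ is at least $h/3$. Put $\rho=h/800$. By \eqref{eq:bilip},
$$d(A,A')\ge4\rho.$$

Let $z_1,\dots,z_k\in X_v$ be the ends of the rungs over $e$ crossed by $\om$, in cyclic order. Since $e$ separates $\pi(a)$ from $\pi(b)$, an odd number of them lie in $A$ and the rest, also odd in number, lie in $A'$. The arc of $\om$ from $z_i$ to $z_{i+1}$ either does not cross $e$ or is an excursion through $e$. Accordingly, we call the geodesic $[z_i,z_{i+1}]_v$ an {\em inner} or an {\em outer side}. The two kinds alternate, so each kind is a perfect matching of the $k$ indices.

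\step{Step 3: Parity.}
We claim that there is a path $\zeta$ in $X_v$ from $A$ to $A'$, each point of which is within $d_v$-distance $c$ of both an inner side and an outer side.

Take the tree given by Lemma \ref{lem:tree} for $z_1,\dots,z_k$, and subdivide it so that these points are vertices. Call an edge of this tree {\em odd} if it splits the indices into two sets of odd size. A vertex meets an odd number of odd edges exactly when it carries an odd number of indices. So each component of the graph formed by all the vertices and the odd edges carries an even number of indices. Since $A$ contains an odd number of the $z_i$, some component contains both a point $z_i\in A$ and a point $z_{i'}\in A'$. Let $\zeta$ be the arc between them. Each odd edge separates some pair of every perfect matching. Hence it lies on the arc between the ends of an inner side, and also on the arc between the ends of an outer side. The claim follows.

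\step{Step 4: Long sections through $\zeta$.}
Let $q\in\zeta$. Apply Lemma \ref{lem:flow}(2) to nearby points of an inner and an outer side, using the corresponding arcs of $\om$. This gives two $K_0$-sections starting at $q$, over segments $[v,u_-]$ and $[v,u_+]$. The first segment does not contain $e$, and the second is trivial or begins with $e$. So the two sections form a single $K_0$-section $\ga_q$ over $[u_-,u_+]$. Both of its ends are within $5\cdot2^{-j}p+2j+8+c\le\eps p$ of $\om$.

Put $n_0=\rho/(2K_0+2)$. Step 1 and the choice of $j$ give
\begin{equation}\label{eq:n0}
3(K_0+3)\eps p\le n_0.
\end{equation}
In particular, $\eps p<\rho/2$ and $n_0+\eps p\le h/6$. Let $Z$ be the set of $q\in\zeta$ with $\rho\le d(q,A)\le3\rho$. Note that $d(q,A\cup A')\ge\rho$ for $q\in Z$.

We claim that $d_T(v,u_\pm)\ge n_0$ for $q\in Z$. Otherwise an end of $\ga_q$ is within $(K_0+1)n_0=\rho/2$ of $q$. It is also within $\eps p$ of a point of $\om$. That point projects within $n_0+\eps p\le h/6$ of $v$, so it lies in $A\cup A'$. This gives $d(q,A\cup A')<\rho$, a contradiction.

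\step{Step 5: Counting.}
Cut $\om$ into $N=\lceil1/\eps\rceil$ arcs of parameter length at most $\eps p$. Label each $q\in Z$ by an ordered pair of these arcs that pass within $\eps p$ of $\ga_q(u_-)$ and $\ga_q(u_+)$.

Suppose that $q$ and $q'$ have the same label, and let $[u_-',u_+']$ be the base of $\ga_{q'}$. Then $d(\ga_q(u_+),\ga_{q'}(u_+'))\le3\eps p$. Let $[v,u]=[v,u_+]\cap[v,u_+']$. We have $d_T(u,u_+)+d_T(u,u_+')\le3\eps p$, so by \eqref{eq:n0},
$$d(\ga_q(u),\ga_{q'}(u))\le3(K_0+2)\eps p\le n_0-3\eps p\le d_T(v,u).$$
The same holds on the other side of $v$. Thus the restrictions of $\ga_q$ and $\ga_{q'}$ to their common domain satisfy \eqref{eq:beta}, and $d(q,q')\le\beta$.

So $Z$ is a union of $N^2$ sets of diameter at most $\beta$. The $1$-Lipschitz function $d(\cdot,A)$ maps $Z$ onto $[\rho,3\rho]$. Hence $2\rho\le N^2\beta$, and $p\le400N^2\beta/\eta$.
\end{proof}

Since $\beta_K$ is nondecreasing in $K$, Theorem \ref{thm:ambient} follows from Propositions \ref{prop:easy} and \ref{prop:loops} and Lemma \ref{lem:shortcut}. \qed

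\section{Widths of hallways}\label{sec:widths}

Put $K_1=K_0+18$ and $K_*=K_1+19$. In this section $X$ is normalized and $(M,\la,\tau)$-flaring for $K_*$-sections, with $M\ge2$ and $\la\ge2$. Set
$$\theta=\frac{2M}{\la M+2}<1,\qquad M_1=\frac M{1-\theta},\qquad Q=M_1+12,\qquad k_0=3+\Big\lceil\frac{\log4M}{\log(1/\theta)}\Big\rceil.$$

\begin{lemma}\label{lem:two}
Every $K_1$-hallway over $[t-\tau,t+\tau]$ satisfies:
\begin{enumerate}
\item $w_t\le M+\theta\max(w_{t-\tau},w_{t+\tau})$.
\item $w_t\le M(1+w_s+w_{s'})$ whenever $t-\tau\le s\le t\le s'\le t+\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M'>M$ and $N=\lfloor w_t/M'\rfloor$. Choose points $q_0<\dots<q_N$ of $I_t$ at spacing $M'$, and ordered $(K_*-1)$-sections $\ga_i$ through them, by Lemma \ref{lem:leaves}. At each time the widths of the $N$ hallways $(\ga_{i-1},\ga_i)$ add up to at most the width of the original hallway.

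1. Suppose that one of these hallways has both end widths at most $\la M+2$. Moving each of its four end-points by at most $1$, we get a $K_*$-hallway with both end widths at most $\la M$. This contradicts flaring. Hence $N(\la M+2)\le w_{t-\tau}+w_{t+\tau}$.

2. We may assume that $s<t<s'$. Suppose that $(\ga_{i-1},\ga_i)$ has width at most $1$ at both $s$ and $s'$. Replace $\ga_i$ by $\ga_{i-1}$ at all times $\le s$ and $\ge s'$. This gives a $K_*$-hallway with end widths $0$, again contradicting flaring. Hence $N\le w_s+w_{s'}$.

Both parts now follow from $w_t<M'(N+1)$ by letting $M'\to M$.
\end{proof}

\begin{lemma}[Exponential decay]\label{lem:decay}
For integers $a,b\ge0$, every $K_1$-hallway over $[t-a\tau,t+b\tau]$ satisfies
$$w_t\le M_1+\max(\theta^aw_{t-a\tau},\,\theta^bw_{t+b\tau}).$$
\end{lemma}
\begin{proof}
We may assume that $a,b\ge1$. Put $u_i=w_{t+i\tau}-M_1$. By Lemma \ref{lem:two}(1), $u_i\le\theta\max(u_{i-1},u_{i+1})$ for $-a<i<b$. Suppose that $u_0>0$ and, say, $u_1\ge u_0/\theta$. Then $u_1>u_0$, which forces $u_2\ge u_1/\theta$, and so on. Thus $u_0\le\theta^bu_b$.
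\end{proof}

Lemma \ref{lem:decay} only compares times that are congruent modulo $\tau$. The next lemma removes this restriction for hallways with narrow ends.

\begin{lemma}\label{lem:narrow}
If a $K_1$-hallway over $[0,\ell]$ has $\ell\ge k_0\tau$ and $w_0,w_\ell\le12$, then $w_t\le13Q^3$ for $2\tau\le t\le\ell-2\tau$.
\end{lemma}
\begin{proof}
Put $k=\lfloor\ell/\tau\rfloor$, $t^*=(k-1)\tau$ and $u=\max(w_\tau,w_{2\tau},w_{\ell-2\tau},w_{\ell-\tau})$. Since $\ell-2\tau<t^*\le\ell-\tau$, Lemma \ref{lem:two}(2) gives $w_{t^*}\le M(1+2u)$. By Lemma \ref{lem:decay},
\begin{equation}\label{eq:residue}
w_{i\tau}\le Q+\theta^{k-1-i}w_{t^*},\qquad0\le i\le k-1.
\end{equation}
As $\theta^{k-3}M\le1/4$, both $w_\tau$ and $w_{2\tau}$ are at most $Q+(1+2u)/4$. By symmetry, so are $w_{\ell-\tau}$ and $w_{\ell-2\tau}$. Hence $u\le2Q+1/2$ and $w_{t^*}\le5Q^2$. Now \eqref{eq:residue} gives $w_{i\tau}\le6Q^2$ for $0\le i\le k-1$. Finally, Lemma \ref{lem:two}(2) gives $w_t\le M(1+12Q^2)\le13Q^3$ for $\tau\le t\le t^*$.
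\end{proof}

\begin{prop}\label{prop:closed}
Let $(\ga,\ga')$ be a $K_0$-hallway over $[0,\ell]$, with $\ell\ge k_0\tau$. Suppose that at each end the two sections are joined by a path of length at most $P$ that crosses no edge of $[0,\ell]$. Then
$$w_t\le14Q^3(4P+5)\qquad\text{for }2\tau\le t\le\ell-2\tau.$$
\end{prop}
\begin{proof}
Let $N=\lfloor w_t/(14Q^3)\rfloor$. Choose points $q_0<\dots<q_N$ of $I_t$ at spacing $14Q^3$, and ordered $K_1$-sections $\ga_i$ through them. Apply Lemma \ref{lem:sinks} to the path at the end $\ell$. It assigns to each $i$ a $4$-section starting at $\ga_i(\ell)$, whose base extends the segment $[0,\ell]$, and one of at most $2P+2$ sinks. Do the same at the end $0$. Call $i$ {\em exceptional} if, at one of the two ends, it is the largest index with its sink. There are at most $4P+4$ exceptional indices.

Suppose that $i<N$ is not exceptional. At the end $\ell$, some $i'>i$ has the same sink as $i$. The two $4$-sections have the same base and end within vertical distance $12$ of each other. The point $\ga_{i+1}(\ell)$ lies between $\ga_i(\ell)$ and $\ga_{i'}(\ell)$. By Lemma \ref{lem:transport}, it is the start of a $10$-section that stays on vertical geodesics joining these two $4$-sections. Thus $(\ga_i,\ga_{i+1})$ extends beyond $\ell$ to a $K_1$-hallway with end width at most $12$. The same holds at the end $0$. By Lemma \ref{lem:narrow}, $d_t(q_i,q_{i+1})\le13Q^3$, a contradiction. Hence $N\le4P+4$.
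\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

We now prove Theorem \ref{thm:main}. After dividing the vertical metrics and $M$ by $\kappa$, we may assume that $X$ is normalized, since this changes $\delta(X)$ by a factor depending only on $\kappa$. We keep the notation of Section \ref{sec:widths}. We claim that
\begin{equation}\label{eq:general}
\beta_{K_0}(X)\le C\Big(Q+\tau+\frac{\tau\log Q}{\log(1/\theta)}\Big).
\end{equation}

Let $(\ga,\ga')$ be a $K_0$-hallway over $[-m,n]$ that satisfies \eqref{eq:beta}, with $\ga(0)\ne\ga'(0)$. Restricting it, we may assume that $m$ and $n$ are minimal. By symmetry we may assume that $m\ge n$. Since $d(\ga(0),\ga'(0))\le(2K_0+3)m$, it suffices to bound $m$ by the right-hand side of \eqref{eq:general}. Minimality gives
\begin{equation}\label{eq:minimal}
w_t\ge d(\ga(t),\ga'(t))>|t|\qquad\text{for }-m<t<0.
\end{equation}

A geodesic joining $\ga(n)$ to $\ga'(n)$ projects within $n/2$ of the vertex $n$. One joining $\ga(-m)$ to $\ga'(-m)$ projects within $m/2$ of $-m$. Neither crosses an edge of $J=[-\lfloor m/2\rfloor,0]$. Concatenating them with paths along the two sections, we see that at each end of $J$ the sections are joined by a path of length at most $P=(2K_0+3)m$ that crosses no edge of $J$.

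Put $t=-\lfloor m/4\rfloor$ and $i=\lfloor m/(4\tau)\rfloor-2$. If $i<k_0$, then $m<4\tau(k_0+2)$ and we are done. Otherwise $J$ has length at least $k_0\tau$, and the times $t\pm i\tau$ lie in $J$ at distance at least $2\tau$ from its ends. Proposition \ref{prop:closed} bounds the widths at these two times. By \eqref{eq:minimal} and Lemma \ref{lem:decay},
$$\lfloor m/4\rfloor<w_t\le Q+\theta^i\cdot14Q^3(4P+5)\le Q+C_1\theta^iQ^3m,$$
with an absolute constant $C_1$. If $C_1\theta^iQ^3\le1/8$, then $m\le8Q+8$. If not, then $i\le\log(8C_1Q^3)/\log(1/\theta)$, while $m<4\tau(i+3)$. This proves \eqref{eq:general}.

By Theorem \ref{thm:ambient}, the bound \eqref{eq:general} also holds for $\delta(X)$. If $\la>2$, then $\theta\le2/\la$, so $Q\le\la M/(\la-2)+12$ and $\log(1/\theta)\ge\log(\la/2)$. This gives \eqref{eq:main}, with a uniform constant for $\la\ge3$. If $\la=2$, then $1-\theta=1/(M+1)$, so $Q\le CM^2$ and $\log(1/\theta)\ge1/(M+1)$. This gives the last assertion. \qed

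\section{Examples}\label{sec:examples}

In this section we prove Theorem \ref{thm:sharp}. In Sections \ref{sec:ex1} and \ref{sec:ex2} the vertex-spaces are closed intervals in $\R$, and the rungs over each edge form the graph of a homeomorphism between closed intervals. Such trees of spaces are normalized, and the total spaces below are geodesic by compactness. By Proposition \ref{prop:easy}, it suffices to bound $\beta_0(X)$ from below.

\subsection{Factors less than two}\label{sec:ex1}

Put $E=6K$ and let $P\ge18K$. Let $g$ be the odd $2P$-periodic function with $g(x)=\min(x/2,P-x)$ on $[0,P]$, and put $f(x)=x-g(x)$. This is a $2$-bilipschitz homeomorphism of $\R$. Its fixed points are the attractors $2P\Z$ and the repellers $P+2P\Z$. Translation by $P$ conjugates $f$ to $f^{-1}$. Let $T$ be a line, let $X_t=\R$, and take the rungs $(x,f(x))$ from $X_t$ to $X_{t+1}$.

A $K$-section $(x_t)$ satisfies $|x_{t+1}-f(x_t)|\le2K$. Since $g\ge3K$ on $[E,P-E]$ and $f(E)=3K$,
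\begin{equation}\label{eq:drift}
x_t\le P-E\quad\Longrightarrow\quad x_{t+1}\le\max(E,\,x_t-K).
\end{equation}
The same holds after applying the symmetries $x\mapsto\pm x+2kP$. It also holds in backward time, with attractors and repellers exchanged.

Put $M=P+2E$ and $\tau=\lceil P/K\rceil$. Let $(x_t)$, $(y_t)$ be $K$-sections over $[-\tau,\tau]$ with $y_0-x_0>M$. The interval $[x_0+E,y_0-E]$ contains a fixed point $r$. If $r$ is a repeller, then \eqref{eq:drift} gives $x_\tau\le r-P+E$ and $y_\tau\ge r+P-E$. If $r$ is an attractor, the same holds at time $-\tau$. So one of the end widths is at least $2P-2E$. Given $\la<2$, this exceeds $\la M$ when $P$ is large.

On the other hand, the constant sections $0$ and $kP$ stay at distance between $k$ and $kP$ in $X$, because a rung changes $x$ by at most $P$. Hence $\beta_0(X)=\infty$, which proves Part (1).

We note one more consequence of \eqref{eq:drift}. A $K$-section of this space never moves farther than $2P+E\le3P$ from any of its values. So any two widths of a $K$-hallway differ by at most $6P$.

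\subsection{The hyperbolicity constant}\label{sec:ex2}

Take $T$ to be a line and $X_t=[0,M]$, with the identity as gluing map. All widths are at most $M$, so $X$ is flaring, and $\beta_0(X)\ge M$. Next, take $T$ to be a path with $2\tau-2$ edges and $X_t=\R$, again with the identity. Flaring is vacuous, and $\beta_0(X)\ge\tau-1$.

Now put $P=18K$, let $f$ be as above, and set
$$\mu=\lceil2\la\rceil,\qquad j=\Big\lfloor\frac{\log M}{2\log\mu}\Big\rfloor,\qquad N=j\tau.$$
Since $\mu\le\la^3$, Part (2) will follow once we construct a flaring example with $\beta_0(X)\ge N/(2P)$. In view of the first example we may assume that $N\ge M$. We take $M\ge M_0(K)$ large, in particular $M\ge28P$.

\step{Step 1: Construction.}
Start with the path $[-N,N]$ and $X_t=\R$. Going {\em outward}, from a vertex $t$ to the neighbor with absolute value $|t|+1$, glue by $x\mapsto\mu x$ if $\tau$ divides $|t|+1$, and by $f$ otherwise. At each of the vertices $\pm N$ and for each $a\in\Z$, attach a {\em side ray} with successive vertex-spaces $[0,2^{-i}M]$, $i\ge1$. The first of them is glued to $[aM/2,(a+1)M/2]\subset X_{\pm N}$ by a translation, and each is glued to the next by $x\mapsto x/2$. Each interval $[aM/2,(a+1)M/2]$ then has diameter at most $2\log_2M+3$ in $X$.

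\step{Step 2: Flaring.}
An outward run of $\tau$ edges contains exactly one expansion by $\mu$ and at most two runs of $f$. So it takes a width $w$ to a width at least
$$\mu(w-6P-2K)-6P\ge\mu(w-13P),$$
which is at least $\la w$ when $w>M$. Similarly, an inward run of at most $\tau$ edges increases the width by at most $13P$.

Consider a $K$-hallway of length $2\tau$ whose middle width $w$ exceeds $M$. Its middle vertex lies in $[-N,N]$, since widths over the side rays are at most $M/2$. One half of the hallway starts outward or starts into a side ray. If this half entered a side ray, the width at $\pm N$ would be at most $M/2+2K$, and so $w\le M/2+14P\le M$. Hence it is an outward run of $\tau$ edges, and its end width is at least $\la w>\la M$.

\step{Step 3: The lower bound.}
Let $W=P\lfloor N/P\rfloor\ge N/2$. The set $P\Z$ is fixed pointwise by $f$ and is mapped into itself by $x\mapsto\mu x$. So the $0$-sections over $[-N,N]$ through $0,W\in X_0$ have end widths $\mu^jW\le N\sqrt M$. Using the side rays, we see that their ends are at distance in $X$ at most
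$$(2N/\sqrt M+1)(2\log_2M+3),$$
which is at most $N$ for large $M$. Thus \eqref{eq:beta} holds.

A path from $0\in X_0$ to $W\in X_0$ that reaches $X_{\pm N}$ has length at least $N$. Any other path stays over $[-N,N]$. There the function $x/\mu^{\lfloor|t|/\tau\rfloor}$ is $1$-Lipschitz on each vertex-space and changes by at most $P$ along each rung. So such a path has length at least $W/P$. Hence $\beta_0(X)\ge N/(2P)$, which proves Part (2).

\subsection{The constant of the sections}

Let $T$ be a line and $X_t=\R$. Take the rungs $(x,x)$ from $X_t$ to $X_{t+1}$ for $x\in\kappa t+2\kappa\Z$. Axiom ${\bf A}(\kappa)$ holds. The total space is a brick wall, quasiisometric to the Euclidean plane. In each $X_t$, the rungs over the two adjacent edges are at least $\kappa$ apart. If $\kappa>2K$, there is therefore no $K$-section over a segment of length $2$, and every flaring condition holds vacuously. This proves Part (3). \qed

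\end{document}
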